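\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}

\title[Cyclically covering subspaces for Artin primes]
{Cyclically covering subspaces for Artin primes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $h_2(n)$ for the maximum codimension of a subspace of $\F_2^n$ whose
cyclic shifts cover the whole space. Aaronson, Groenland and Johnston proved
that $h_2(p)=2$ whenever $p>3$ is a prime with $2$ as a primitive root. We give
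a short, self-contained proof, in which a parity argument for a determinant
replaces their use of inverse sumset theorems, case analysis and computer
search. The same argument proves their structural conjecture for these primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma:\F_2^n\to\F_2^n$ be the map which moves each coordinate one place
to the right, cyclically. A subspace $U\leq\F_2^n$ is \emph{cyclically
covering} if each vector of $\F_2^n$ lies in $\sigma^i(U)$ for some $i$, and
$h_2(n)$ is the maximum codimension of such a subspace. Interest in this
function goes back to a 1991 question of Cameron
\cite[Problem 190]{Cameron}, which arose from Isbell's conjecture.

\begin{problem}\label{prob:cameron}
Is it true that $h_2(n)$ tends to infinity along the odd integers?
\end{problem}

Cameron, Ellis and Raynaud \cite{CER} showed that
$2\leq h_2(n)\leq\log_2 n$ for odd $n>3$. Aaronson, Groenland and Johnston
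\cite[Theorem 1.2]{AGJ} then proved that the lower bound is the truth for
\emph{Artin primes}, the odd primes which have $2$ as a primitive root. Our aim
is to give a simple proof of their theorem.

\begin{theorem}\label{thm:main}
If $p>3$ is an Artin prime, then $h_2(p)=2$.
\end{theorem}

The prime $3$ has to be excluded, since $h_2(3)=1$ (see \cite{CER} or
\cite[Table 1]{AGJ}). Theorem \ref{thm:main} answers Problem
\ref{prob:cameron} in the negative as soon as there are infinitely many Artin
primes. Hooley \cite{Hooley} proved that there are, assuming the generalised
Riemann hypothesis, and an unconditional proof is announced in the recent
preprint \cite{OpenAI}. Wang and Shi \cite{WangShi} have used Theorem
\ref{thm:main} to study $h_2(2p)$, and further recent work is described in
\cite{LiYuan}. We know of no earlier proof of the theorem other than the
original one.

As in \cite{AGJ}, we view vectors as elements of the ring
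$R=\F_2[X]/\langle X^p-1\rangle$, so that $\sigma$ is multiplication by $X$,
and we pass to orthogonal complements. A subspace $V\leq R$ is said to
\emph{work} if
\[
\text{for each }x\in R\text{ there is an index }i\text{ such that }
(vx)_i=0\text{ for all }v\in V,
\]
where $(vx)_i$ is the coefficient of $X^i$ in $vx$. Vectors \emph{work
together} if their span works. The bilinear form $(v,x)\mapsto(vx)_0$ is
non-degenerate, so every subspace of $R$ can be written as
$U=\{x:(vx)_0=0\text{ for all }v\in V\}$ for a unique subspace $V$, whose
dimension is the codimension of $U$. Since $(vX^{-i}x)_0=(vx)_i$, the space $U$
is cyclically covering exactly when $V$ works. Thus $h_2(p)$ is the maximum
dimension of a subspace that works.

For Artin primes, one may assume that $V$ contains $\e=(0,1,\dots,1)$. Call $v$
\emph{symmetric} if $v_i=v_{-i}$ for all $i$. Aaronson, Groenland and Johnston
conjectured \cite[Conjecture 1.3]{AGJ} that, in any odd length not divisible by
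$7$, only symmetric vectors work together with $\e$, and they observed that
this would imply Theorem \ref{thm:main}. Their proof goes round the conjecture.
It bounds the girth of an associated Cayley digraph using the theorems of
Cauchy--Davenport, Vosper, Hamidoune--R{\o}dseth and Grynkiewicz, analyses the
remaining girths case by case, and treats small primes by computer. It turns
out to be much easier to prove the conjecture directly for the primes in
question.

\begin{theorem}\label{thm:symmetric}
Let $p$ be an Artin prime. If $v\in\F_2^p$ works together with $\e$, then $v$
is symmetric.
\end{theorem}

In Section \ref{sec:reduction} we give the reduction to subspaces containing
$\e$; this step is due to \cite{AGJ}. The new idea is in Section
\ref{sec:symmetric}. We expand $\det(I+tA)$, where $A$ is the circulant matrix
of $v$, as a sum over sets of columns, and find that every term is a square.
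The non-zero eigenvalues of $A$ therefore have even multiplicity, and this
forces $v$ to be symmetric. In Section \ref{sec:proof} we deduce Theorem
\ref{thm:main} by a short colouring argument. Nothing beyond basic algebra is
assumed.

\subsection{Notation}
Throughout, $p$ is an odd prime, coordinates in $R$ are indexed by $\Z/p\Z$,
and $\zeta$ is a primitive $p$th root of unity in an extension of $\F_2$. The
\emph{support} of a vector is the set of positions where it is non-zero, and
its \emph{weight} is the size of its support. We write $E\leq R$ for the set of
vectors of even weight and $z=1+X+\dots+X^{p-1}$ for the all-ones vector. Thus
$\e=1+z$, and $xz$ equals $0$ or $z$ according as $x$ has even or odd weight.

\section{Primitive roots and odd sets}\label{sec:reduction}

Every subspace that works is contained in $E$, because if $v$ has odd weight
then $vz=z$ has no zero coefficient. The next two lemmas are, in essence,
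Lemma 3.4 and Proposition 4.1 of \cite{AGJ}. We include their proofs.

\begin{lemma}\label{lem:field}
Let $p$ be an Artin prime. Then $E$ is a field with identity $\e$, and
$v\mapsto v(\zeta)$ is an isomorphism from $E$ to $\F_2(\zeta)$. Moreover, if a
non-zero subspace works, then so does some subspace of the same dimension
containing $\e$.
\end{lemma}

\begin{proof}
The conjugates $\zeta,\zeta^2,\zeta^4,\dots$ of $\zeta$ include all $p-1$
primitive $p$th roots of unity, so $1+X+\dots+X^{p-1}$ is irreducible over
$\F_2$. By the Chinese Remainder Theorem, $x\mapsto(x(1),x(\zeta))$ is an
isomorphism $R\to\F_2\times\F_2(\zeta)$. It takes $E$ to
$\{0\}\times\F_2(\zeta)$ and $\e$ to $(0,1)$, which proves the first assertion.

Now let $V\neq\{0\}$ work, so that $V\leq E$, and let $u$ be the inverse in $E$
of a non-zero element of $V$. Then $uV$ contains $\e$ and has the same
dimension as $V$. It works because $(uv)x=v(ux)$.
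\end{proof}

\begin{lemma}\label{lem:odd}
A subspace $V\leq E$ containing $\e$ works if and only if, for every set
$S\subseteq\Z/p\Z$ of odd size, there is an $i\in S$ such that
\begin{equation}\label{eq:odd}
\sum_{j\in S}v_{i-j}=0\quad\text{for all }v\in V.
\end{equation}
\end{lemma}

\begin{proof}
Adding $z$ to $x$ changes the parity of its weight, but does not change $vx$
for any $v\in E$. So in the definition of working we need only consider those
$x$ whose support $S$ has odd size. For these we have
$(vx)_i=\sum_{j\in S}v_{i-j}$. Also $\e x=x+z$, so $(\e x)_i=0$ can only hold
when $i\in S$.
\end{proof}

\section{Proof of the structural conjecture for Artin primes}
\label{sec:symmetric}

Theorem \ref{thm:symmetric} rests on the following lemma, in which the matrix
need not be circulant.

\begin{lemma}\label{lem:square}
Let $A$ be an $n\times n$ matrix over $\F_2$ whose columns all have even
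weight. Suppose that every set $S\subseteq\{1,\dots,n\}$ of odd size contains
an $i$ with $\sum_{j\in S}A_{ij}=0$. Then $\det(I+tA)$ is a square in
$\F_2[t]$.
\end{lemma}

\begin{proof}
We use a variant of Ryser's formula for the permanent \cite{Ryser}: any
$n\times n$ matrix $M$ over $\F_2[t]$ satisfies
\begin{equation}\label{eq:ryser}
\det M=\sum_{S\subseteq\{1,\dots,n\}}\ \prod_{i=1}^n
\Bigl(1+\sum_{j\in S}M_{ij}\Bigr).
\end{equation}
To check this, multiply out the right-hand side. Given a set $D$ of rows and a
map $\phi$ from $D$ to the columns, the term $\prod_{i\in D}M_{i\phi(i)}$
arises once for each $S\supseteq\phi(D)$, and so $2^{n-|\phi(D)|}$ times in
all. This number is odd only when $\phi$ is a permutation of $\{1,\dots,n\}$.
What remains is the usual expansion of $\det M$, as signs play no role in
characteristic $2$.

Now take $M=I+tA$ and fix $S$. Let $T=\{i:\sum_{j\in S}A_{ij}=1\}$. This is the
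support of a sum of columns of $A$, so $|T|$ is even. The $i$th factor in
\eqref{eq:ryser} is
\[
1+\sum_{j\in S}M_{ij}=
\begin{cases}
0&\text{if }i\in S\setminus T,\\
t&\text{if }i\in S\cap T,\\
1+t&\text{if }i\in T\setminus S,\\
1&\text{otherwise.}
\end{cases}
\]
Hence the product is zero unless $S\subseteq T$. If $S\subseteq T$, then $|S|$
is even by hypothesis, and the product $t^{|S|}(1+t)^{|T|-|S|}$ has both
exponents even. So every summand in \eqref{eq:ryser} is a square, and in
characteristic $2$ a sum of squares is a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
We know that $v\in E$, and we may assume that $v\neq0$. Then $v(1)=0$, and
$v(\zeta)\neq0$ by Lemma \ref{lem:field}. The circulant matrix
$A=(v_{i-j})_{i,j\in\Z/p\Z}$ has columns of even weight, and by Lemma
\ref{lem:odd} it also satisfies the other hypothesis of Lemma
\ref{lem:square}. The vectors $(\zeta^{-kj})_j$, for $k\in\Z/p\Z$, form an
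eigenbasis of $A$ with eigenvalues $v(\zeta^k)$. Therefore
\[
\det(I+tA)=\prod_{k\in\Z/p\Z}\bigl(1+t\,v(\zeta^k)\bigr)
\]
is a square. In particular the factor $1+t\,v(\zeta)$ occurs an even number of
times, which says that the set
\[
H=\{k\in(\Z/p\Z)^\times: v(\zeta^k)=v(\zeta)\}
\]
has even size.

Every $k\in(\Z/p\Z)^\times$ is a power of $2$, so this group acts on
$\F_2(\zeta)$ by the field automorphisms $\zeta\mapsto\zeta^k$. The set $H$ is
the stabiliser of $v(\zeta)$, and is thus a subgroup. Having even order, it
contains an element of order $2$, and the only such element is $-1$. So $v(X)$
and $v(X^{-1})$ are elements of $E$ with the same value at $\zeta$. By Lemma
\ref{lem:field} they are equal, which means that $v$ is symmetric.
\end{proof}

\section{Proof of main result}\label{sec:proof}

It remains to deal with spaces of symmetric vectors. This was done in
\cite[Lemma 3.6]{AGJ} by testing against vectors of weight $3$ and applying
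Vosper's theorem. We use the same test vectors, together with the following
lemma.

\begin{lemma}\label{lem:colour}
Let $c$ be a colouring of the non-zero residues modulo $p$ such that
$c(-a)=c(a)$ for all $a$, and
\begin{equation}\label{eq:triangle}
c(a+b)\in\{c(a),c(b)\}\quad\text{whenever }c(a)\neq c(b).
\end{equation}
Then $c$ uses at most two colours.
\end{lemma}

The hypothesis says that giving the edge $ij$ the colour $c(i-j)$ creates no
rainbow triangle. The lemma is therefore a special case of Gallai's theorem on
such colourings \cite{Gallai}; see also Gurvich and Naumova \cite{GN} for
circulant colourings of any order. We give a direct proof.

\begin{proof}
Suppose that $c$ uses at least three colours. Call one of them red, and let $N$
be the set of non-zero residues which are not red. We have $N=-N$, and so
\eqref{eq:triangle} gives
\begin{equation}\label{eq:N}
a+b,\ a-b\in N\quad\text{whenever }a,b\in N\text{ have different colours}.
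\end{equation}
As $p$ is prime, $N\cup\{0\}$ is not a subgroup of $\Z/p\Z$, so some two
elements of $N$ have a red difference. After rescaling, we may assume that this
difference is $1$. Then $N$ contains two consecutive residues, and by
\eqref{eq:N} every interval of consecutive residues in $N$ is monochromatic.

Let $J$ be a longest interval in $N$, so $2\leq|J|<p$, and call its colour
blue. Choose $g\in N$ which is not blue. By \eqref{eq:N}, the interval $J+g$
lies in $N$, and so it is monochromatic. If it were not blue, then
\eqref{eq:N} would put the sumset $J+(J+g)$ inside $N$, and this is an interval
of length $\min\{2|J|-1,p\}>|J|$. Hence $J+g$ is another blue interval of
maximum length. Repeating the argument shows that $J+mg\subseteq N$ for all
$m\geq0$. But these intervals cover $\Z/p\Z$, whereas $0\notin N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the upper bound, let $V$ be a non-zero subspace that works, with basis
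$v^{(1)},\dots,v^{(m)}$. By Lemma \ref{lem:field} we may assume that $\e\in V$,
and then every vector in $V$ is symmetric by Theorem \ref{thm:symmetric}.
Define
\[
c(a)=\bigl(v^{(1)}_a,\dots,v^{(m)}_a\bigr)\in\F_2^m\qquad(a\in\Z/p\Z),
\]
so that $c(-a)=c(a)$. By Lemma \ref{lem:odd}, every set $S$ of odd size
contains an $i$ with $\sum_{j\in S}c(i-j)=0$. Taking $S=\{0\}$ gives $c(0)=0$.

Now let $a$ and $b$ be non-zero residues with $c(a)\neq c(b)$. Then $a\neq-b$,
so $S=\{0,a,-b\}$ has three elements. The sums $\sum_{j\in S}c(i-j)$ for
$i=0,a,-b$ are
\[
c(a)+c(b),\qquad c(a)+c(a+b),\qquad c(b)+c(a+b).
\]
One of these vanishes, and it is not the first. This is condition
\eqref{eq:triangle}, so by Lemma \ref{lem:colour} the function $c$ takes at
most two values on the non-zero residues. The matrix with rows
$v^{(1)},\dots,v^{(m)}$ has rank $m$, and its columns are the vectors $c(a)$.
It has at most two distinct non-zero columns, so $m\leq2$.

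For the lower bound we repeat the handshaking argument of
\cite[Proposition 3.5]{AGJ}. Let $v$ be any symmetric vector with $v_0=0$, so
that $v\in E$, and let $S$ have odd size. The terms of
$\sum_{i\in S}\sum_{j\in S}v_{i-j}$ with $i\neq j$ cancel in pairs, so this
double sum is $0$. As $|S|$ is odd, the inner sum is $0$ for some $i\in S$. For
this $i$ we also have $\sum_{j\in S}\e_{i-j}=|S|-1=0$ in $\F_2$. By Lemma
\ref{lem:odd}, the vectors $\e$ and $v$ work together. When $p>3$, the choice
$v=X+X^{-1}$ makes them linearly independent, and so $h_2(p)\geq2$.
\end{proof}

\section{Conclusion}

The proof also describes all the extremal subspaces. For an Artin prime $p$,
the symmetric vectors in $E$ are those with $v_0=0$, and they form the subfield
of order $2^{(p-1)/2}$. By Theorem \ref{thm:symmetric}, the lower bound
argument above, and the rescaling in Lemma \ref{lem:field}, two linearly
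independent vectors $u,v\in E$ work together if and only if $u^{-1}v$ lies in
this subfield. Each two-dimensional space has six ordered bases, so $\F_2^p$
has exactly
\[
\tfrac16\bigl(2^{p-1}-1\bigr)\bigl(2^{(p-1)/2}-2\bigr)
\]
cyclically covering subspaces of codimension $2$.

We have used the primitive root hypothesis twice: to arrange that $\e\in V$,
and to pass from repeated eigenvalues to symmetry. The argument in \cite{AGJ}
needs it only for the first of these, and so it gives information about
subspaces containing $\e$ for other primes which ours does not. Some hypothesis
is needed in Theorem \ref{thm:symmetric}, as $X+X^2$ works together with $\e$
when $p=7$ \cite{AGJ}. On the other hand, Lemma \ref{lem:square} applies in
every length, and it may be of use for the remaining cases of
\cite[Conjecture 1.3]{AGJ}. The following case seems a natural place to start.

\begin{problem}
Is $7$ the only odd prime $p$ for which a non-symmetric vector in $\F_2^p$
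works together with $\e$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AGJ}
J.~Aaronson, C.~Groenland and T.~Johnston,
Cyclically covering subspaces in $\F_2^n$,
\emph{J. Combin. Theory Ser. A} 181 (2021), 105436; arXiv:1903.10613.

\bibitem{Cameron}
P.~J. Cameron (ed.),
Research problems,
\emph{Discrete Math.} 125 (1994), 407--417.

\bibitem{CER}
P.~J. Cameron, D.~Ellis and W.~Raynaud,
Smallest cyclically covering subspaces of $\F_q^n$, and lower bounds in
Isbell's conjecture,
\emph{European J. Combin.} 81 (2019), 242--255.

\bibitem{Gallai}
T.~Gallai,
Transitiv orientierbare Graphen,
\emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{GN}
V.~Gurvich and M.~Naumova,
On Gallai $d$-colored circulants,
arXiv:2611.03695 (2026).

\bibitem{Hooley}
C.~Hooley,
On Artin's conjecture,
\emph{J. Reine Angew. Math.} 225 (1967), 209--220.

\bibitem{LiYuan}
Y.~Li and P.~Yuan,
Cyclically covering subspaces and additive perfect codes,
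arXiv:2611.13044 (2026).

\bibitem{OpenAI}
OpenAI,
Primitive roots for every admissible integer base,
preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Ryser}
H.~J. Ryser,
\emph{Combinatorial Mathematics},
Carus Mathematical Monographs 14, Mathematical Association of America, 1963.

\bibitem{WangShi}
X.~Wang and M.~Shi,
Cyclic codes and cyclically covering subspaces,
arXiv:2607.24351 (2026).

\end{thebibliography}

\end{document}
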